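\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{}[section]
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\medskip}

\title{Three-coloring triangle-free graphs with no induced seven-vertex path: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Maceli and Zhong proved that, given a triangle-free graph with no induced seven-vertex path, one can find a $3$-coloring or decide that there is none in polynomial time. We give a short proof of this theorem, based on a single branching lemma.
\end{abstract}

\section{Introduction}

We first fix our notation. Graphs are finite and have no loops or parallel edges. For a graph $G$ we write $n=|V(G)|$. The set of neighbors of a vertex $v$ is $N(v)$, and the subgraph induced by $X\subseteq V(G)$ is $G[X]$. Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them. The path and the cycle on $k$ vertices are $P_k$ and $C_k$. By saying that $p_1-\dots-p_k$ \emph{is a $P_k$ in $G$}, we mean that these vertices are distinct and induce a path in this order. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and \emph{$\{P_7,C_3\}$-free} if it is both $P_7$-free and $C_3$-free.

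A \emph{$k$-coloring} of $G$ is a map from $V(G)$ to $\{1,\dots,k\}$ that takes different values on the ends of every edge. The $k$-COLORING problem asks whether such a map exists. Results of Kami\'nski and Lozin \cite{KL}, Holyer \cite{Holyer}, and Leven and Galil \cite{LG} combine to give:

\begin{theorem}
If $k\geq 3$ and $H$ is not a disjoint union of paths, then $k$-COLORING is NP-complete for $H$-free graphs.
\end{theorem}

\noindent Among connected graphs $H$, this leaves the paths. The problem is polynomial for $P_5$-free graphs and every $k$ \cite{P5}, and for $P_6$-free graphs when $k\leq 4$ \cite{RS,CSZ}. It is NP-complete for $P_6$-free graphs when $k=5$, and for $P_7$-free graphs when $k=4$ \cite{Huang}. Chudnovsky, Maceli and Zhong \cite{CMZ1,CMZ2} showed that $3$-COLORING is polynomial for $P_7$-free graphs, treating the triangle-free case in \cite{CMZ1}. For longer paths a quasi-polynomial algorithm is known \cite{PPR}.

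As in \cite{CMZ1}, we work with lists of colors. A \emph{palette} $L$ of $G$ gives each vertex $v$ a \emph{list} $L(v)\subseteq\{1,2,3\}$. A palette $M$ is a \emph{subpalette} of $L$ if $M(v)\subseteq L(v)$ for all $v$. A \emph{coloring of $(G,L)$} is a $3$-coloring $c$ of $G$ with $c(v)\in L(v)$ for all $v$, and $(G,L)$ is \emph{colorable} if it has one. The only outside result that our proof needs is the following consequence of the linear time algorithm for $2$-SAT \cite{APT}; see Edwards \cite{Edwards}.

\begin{theorem}\label{two}
Given a graph $G$ and a palette $L$ whose lists all have size at most two, one can find a coloring of $(G,L)$, or decide that there is none, in time $O(n^2)$.
\end{theorem}

\noindent We prove the main theorem of \cite{CMZ1}, which is stated there with running time $O(n^{18})$.

\begin{theorem}\label{main}
There exists an algorithm that performs as follows.

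\medskip
{\bf Input:} A graph $G$ that is $\{P_7,C_3\}$-free.

\medskip
{\bf Output:} A $3$-coloring of $G$ if there is one, and otherwise the answer ``no''.

\medskip
{\bf Running time:} $O(n^{17})$.
\end{theorem}

Two other proofs of polynomiality are closely related to ours. Bonomo, Chudnovsky, Maceli, Schaudt, Stein and Zhong \cite{BCMSSZ} handle all $P_7$-free graphs, with lists, in time $O(n^{21}(n+|E(G)|))$. The simplest earlier proof of \ref{main} that we know is due to Bonomo-Braberman et al.\ \cite{Better}. It treats $C_5$-free graphs separately, sorts the neighbors of a $C_5$ into ten classes, describes how the rest of the graph attaches to these classes, and then goes through the resulting types of vertices. That algorithm runs in time $O(n^5(n+|E(G)|))$, so it is faster than ours. Our gain is in the proof, which needs no description of the structure of $G$.

In outline, the algorithm is this. For \emph{any} vertex $s$ and \emph{any} palette, we branch into $O(n^5)$ palettes in which all vertices within distance two of $s$ have lists of size at most two. The only obstacles to this are certain three-vertex paths, which we call tails, and one branching lemma destroys them. Once dominated vertices have been deleted, each non-bipartite component lies within distance two of a set of three vertices. So we branch three times and apply \ref{two}.

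Several ingredients come from the earlier proofs. The plan of coloring a small set that has every vertex within distance two, and then branching to destroy short paths leaving its neighborhood, is from \cite{BCMSSZ}. The first induced path in the proof of \ref{tails} is used in \cite{CMZ1,Better} to show that certain neighborhoods are nested. A path like the second one is used in \cite{Better}, as is the recoloring at the end of \ref{ball}. Statement \ref{three} also follows from \cite{BT,CS}; our direct proof adapts an argument from Section~5 of \cite{CMZ1}. The new point is \ref{tails} itself: an extremal choice of one edge makes the two paths work together at an arbitrary vertex.

Section 2 contains the branching lemma \ref{tails}. In Section 3 we use it to shorten the lists near a given vertex. In Section 4 we find the three vertices, and in Section 5 we deduce \ref{main}.

\section{Destroying Tails}

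This section is devoted to the branching lemma. We begin with two standard operations on palettes.

A vertex $v$ is \emph{colored $i$} in $L$ if $L(v)=\{i\}$. A palette is \emph{updated} if no list is empty and, for every $i$, no vertex colored $i$ has a neighbor with $i$ in its list. To \emph{update} a palette, we repeatedly remove the color of a colored vertex from the lists of its neighbors, and discard the palette if a list becomes empty. This takes time $O(n^2)$ and does not change the set of colorings. \emph{Every palette that we construct is updated at once.} To \emph{give $v$ color $i$} is to replace $L(v)$ by $L(v)\cap\{i\}$ and update. A set of subpalettes \emph{covers} $L$ if every coloring of $(G,L)$ is a coloring of $(G,M)$ for some member $M$ of the set.

A set $X\subseteq V(G)$ is \emph{$i$-settled} in $L$ if either some vertex of $X$ is colored $i$, or no vertex of $X$ has $i$ in its list. This property passes to updated subpalettes. To \emph{$i$-settle $X$} is to replace $L$ by the following subpalettes: for each $z\in X$, the one obtained by giving $z$ color $i$; and the one obtained by removing $i$ from the lists of all vertices of $X$. These at most $n+1$ palettes cover $L$, and $X$ is $i$-settled in each of them.

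Now let $L$ be updated, and fix a vertex $s$ that is colored $3$. For $i\in\{1,2\}$, an \emph{$i$-tail} of $L$ is a path $a-r-b$ with
\[
a\in N(s),\qquad L(a)=\{1,2\},\qquad L(r)=\{1,2,3\},\qquad L(b)\supseteq\{i,3\}.
\]
Every $i$-tail of an updated subpalette of $L$ is also an $i$-tail of $L$.

\begin{theorem}\label{tails}
Let $L$ be an updated palette of a $\{P_7,C_3\}$-free graph $G$, let $s$ be colored $3$, and let $i\in\{1,2\}$ be such that $N(s)$ is $i$-settled. Then in time $O(n^4)$ we can compute a set of $O(n^2)$ updated subpalettes that covers $L$ and in which no member has an $i$-tail.
\end{theorem}

\begin{proof}
By symmetry let $i=1$, and write ``tail'' for ``$1$-tail''. Put
\[
A=\{a\in N(s): L(a)=\{1,2\}\},\qquad W=\{w\in V(G): L(w)\supseteq\{1,3\}\}.
\]
For an edge $f$ of $G[W]$, let $A(f)$ be the set of vertices of $A$ that are adjacent to an end of $f$. If $a-r-b$ is a tail, then $rb$ is an edge of $G[W]$ and $a\in A(rb)$. So if there is no edge $f$ with $A(f)\neq\emptyset$, we output $L$ and stop.

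Otherwise, choose an edge $e$ of $G[W]$ with $A(e)$ \emph{non-empty and as small as possible}, and choose $x\in A(e)$. Since $1\in L(x)$ and $N(s)$ is $1$-settled, $s$ has a neighbor $t$ that is colored $1$. Since $L$ is updated, $\{s,t\}$ is anticomplete to $W$. Form a set $\mathcal M$ of subpalettes of $L$ in three steps:
\begin{itemize}
\item give $x$ color $1$;
\item give colors to the two ends of $e$ in all possible ways;
\item whenever an end $u$ of $e$ receives color $2$ (at most one does), $1$-settle the set $N(u)\cap W$.
\end{itemize}
Then $|\mathcal M|=O(n)$, and every coloring of $(G,L)$ in which $x$ has color $1$ is a coloring of $(G,M)$ for some $M\in\mathcal M$.

\step{(1) If $a-r-b$ is a tail of some $M\in\mathcal M$, then $b$ is adjacent to an end of $e$.}

\noindent Proof: Suppose not. The ends of $e$ are colored in $M$, so neither is $r$ or $b$, and neither is adjacent to $r$, as $M(r)=\{1,2,3\}$. Thus $\{r,b\}$ is anticomplete to the ends of $e$. Since $x$ is colored $1$ and $1\in M(r)\cap M(b)$, we have $x\in A(e)\setminus A(rb)$. But $a\in A(rb)$, so $|A(rb)|\geq|A(e)|$ by the choice of $e$. Hence there exists $y\in A(rb)\setminus A(e)$. Write $e=x_1x_2$ and $\{r,b\}=\{y_1,y_2\}$, where $x$ is adjacent to $x_1$ and $y$ is adjacent to $y_1$. As $G$ is triangle-free, none of $xx_2$, $xy$, $yy_2$ is an edge, and $s$ has no neighbor in $W$. Therefore
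\[
x_2-x_1-x-s-y-y_1-y_2
\]
is a $P_7$ in $G$, a contradiction. So \textit{(1)} holds.

\step{(2) No member of $\mathcal M$ has a tail.}

\noindent Proof: Suppose that $a-r-b$ is a tail of $M\in\mathcal M$. By \textit{(1)}, $b$ is adjacent to an end $u$ of $e$. Since $M(b)\supseteq\{1,3\}$, the color of $u$ is $2$, and so $N(u)\cap W$ is $1$-settled in $M$. This set contains $b$, and $1\in M(b)$, so it contains a vertex $z$ colored $1$. Consider the following sequence, shown with its lists in $M$:
\[
\begin{array}{ccccccccccccc}
t&-&s&-&a&-&r&-&b&-&u&-&z\\
\{1\}&&\{3\}&&\{1,2\}&&\{1,2,3\}&&\{1,3\}&&\{2\}&&\{1\}
\end{array}
\]
Recall that $\{s,t\}$ is anticomplete to $\{r,b,u,z\}\subseteq W$. This and the lists show that the seven vertices are distinct. The pairs $ta$, $ab$, $ru$, $bz$ are non-adjacent because $G$ is triangle-free, and the pairs $au$, $az$, $rz$ are non-adjacent because $M$ is updated. So the sequence is a $P_7$ in $G$, a contradiction. Hence \textit{(2)} holds.

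\medskip
In all the remaining colorings of $(G,L)$, the color of $x$ is $2$. So we output the members of $\mathcal M$, give $x$ color $2$ in $L$, and repeat the whole procedure with the resulting palette, unless it is discarded. The hypotheses still hold, and one more vertex is colored, so there are at most $n$ repetitions. Each one outputs $O(n)$ palettes, and takes time $O(n^3)$ to compute the sets $A(f)$ and to perform $O(n)$ updates. This completes the proof of \ref{tails}.
\end{proof}

\section{Reducing the Palettes}

Here we show that, once the tails are gone, the lists of size three near $s$ cause no trouble.

\begin{theorem}\label{ball}
Let $L$ be an updated palette of a $\{P_7,C_3\}$-free graph $G$, and let $s$ be a vertex with at least one neighbor. Then in time $O(n^7)$ we can compute a set $\mathcal L$ of $O(n^5)$ updated subpalettes of $L$ such that
\begin{enumerate}
\item[(a)] $|M(v)|\leq 2$ for every $M\in\mathcal L$ and every $v$ within distance two of $s$, and
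\item[(b)] $(G,L)$ is colorable if and only if $(G,M)$ is colorable for some $M\in\mathcal L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give colors to $s$ and to one of its neighbors in all possible ways, and treat each of these at most six palettes separately. By renaming the colors, we may assume that $s$ is colored $3$ and the neighbor is colored $1$, so that $N(s)$ is $1$-settled. Now $2$-settle $N(s)$. Apply \ref{tails} with $i=1$ to each of the $O(n)$ resulting palettes, and then with $i=2$ to each of the $O(n^3)$ palettes so obtained. In time $O(n^7)$ we get $O(n^5)$ palettes that cover $L$ and have no $1$-tails and no $2$-tails.

Let $M$ be one of them, and let $R$ be the set of vertices within distance two of $s$ whose list in $M$ is $\{1,2,3\}$. Let $r\in R$. Since $M$ is updated, no neighbor of $r$ is colored. So $r$ and $s$ have a common neighbor $a$, and $M(a)=\{1,2\}$. If a neighbor $b$ of $r$ had $3$ in its list, then it would also have $1$ or $2$, and $a-r-b$ would be a tail. Hence no neighbor of a vertex of $R$ has $3$ in its list; in particular, no two vertices of $R$ are adjacent. It follows that a coloring of $(G,M)$ remains a coloring when all of $R$ is recolored with $3$. So giving every vertex of $R$ color $3$ does not affect whether $(G,M)$ is colorable. Doing this for every $M$ yields a set $\mathcal L$ satisfying (a) and (b), and completes the proof of \ref{ball}.
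\end{proof}

\section{Clean Graphs}

It remains to show that three applications of \ref{ball} are enough. A vertex $u$ is \emph{dominated} by a vertex $v\neq u$ if $N(u)\subseteq N(v)$; note that $u$ and $v$ are then non-adjacent. We call a graph \emph{clean} if it has no dominated vertex. (The same word has a stronger meaning in \cite{CMZ1}.)

\begin{theorem}\label{three}
Let $G$ be a clean, connected, non-bipartite $\{P_7,C_3\}$-free graph. Then there is a set $S$ of three vertices such that every vertex of $G$ is within distance two of $S$.
\end{theorem}

\begin{proof}
Let $C$ be a shortest odd cycle, with vertices $c_1,\dots,c_k$ in order. It is induced, so $k\in\{5,7\}$. Let $S=\{c_2,c_3,c_4\}$, and suppose that $S$ fails. Since $G$ is connected, some vertex $w$ is at distance exactly three from $S$. Call a vertex \emph{far} if its distance from $w$ is at least three.

\step{(1) There is no induced path $q-x-y-z$ such that $q$ is at distance two from $w$, and $x,y,z$ are far.}

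\noindent Proof: Let $p$ be a common neighbor of $w$ and $q$. Since $w$ is not dominated by $q$, it has a neighbor $p'$ that is non-adjacent to $q$. As $G$ is triangle-free, $p'$ is non-adjacent to $p$. Then $p'-w-p-q-x-y-z$ would be a $P_7$ in $G$. So \textit{(1)} holds.

\step{(2) Every vertex of $C$ is far.}

\noindent Proof: The vertices of $S$ are far, so $c_1$ and $c_5$ are at distance at least two from $w$. By \textit{(1)}, applied to $c_1-c_2-c_3-c_4$ and $c_5-c_4-c_3-c_2$, they are far as well. If $k=7$ and $c_6$ is not far, then $c_6$ and $w$ have a common neighbor $p$. Since $c_1,\dots,c_5$ are far, $p-c_6-c_5-c_4-c_3-c_2-c_1$ is a $P_7$ in $G$, a contradiction. The same applies to $c_7$ by symmetry. Hence \textit{(2)} holds.

\medskip
Let $q$ be a vertex at distance two from $w$ with a neighbor in $S$. By \textit{(2)}, $q$ is not in $C$. It is adjacent to some but not all vertices of $C$. Since $k$ is odd, there exists $j$ such that $q$ is adjacent to $c_j$ and not to $c_{j+2}$, reading subscripts modulo $k$. As $G$ is triangle-free, $q-c_j-c_{j+1}-c_{j+2}$ is an induced path, contrary to \textit{(1)} and \textit{(2)}. This completes the proof of \ref{three}.
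\end{proof}

\section{Main Result}

We can now prove \ref{main}, which we state again.

\begin{theorem}\label{restated}
There exists an algorithm that performs as follows.

\medskip
{\bf Input:} A graph $G$ that is $\{P_7,C_3\}$-free.

\medskip
{\bf Output:} A $3$-coloring of $G$ if there is one, and otherwise the answer ``no''.

\medskip
{\bf Running time:} $O(n^{17})$.
\end{theorem}

\begin{proof}
If $u$ is dominated by $v$, then every $3$-coloring of the graph obtained by deleting $u$ extends to $G$, by using the color of $v$ for $u$. So, deleting dominated vertices one at a time in total time $O(n^4)$, we may assume that $G$ is clean. We treat the components separately, and $2$-color the bipartite ones. Thus we may assume that $G$ satisfies the hypotheses of \ref{three}, and by trying all triples we find a set $S=\{s_1,s_2,s_3\}$ as in \ref{three} in time $O(n^5)$.

Start from the palette in which every list is $\{1,2,3\}$. Apply \ref{ball} with $s=s_1$, then with $s=s_2$ to each resulting palette, and then with $s=s_3$ to each palette resulting from that. This takes time $O(n^{10}\cdot n^7)$ and produces $O(n^{15})$ palettes. By \ref{ball}(b), $G$ has a $3$-coloring if and only if $(G,M)$ is colorable for one of these palettes $M$. Lists never grow, so by \ref{ball}(a) and the choice of $S$, all their lists have size at most two. We apply \ref{two} to each palette, in total time $O(n^{17})$, and return a coloring if one is found. This completes the proof of \ref{restated}.
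\end{proof}

\end{document}
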